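\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{examples}[thm]{Examples}
\theoremstyle{remark}
\newtheorem{rems}[thm]{Remarks}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\D}{\Delta}
\newcommand{\La}{\Lambda}
\newcommand{\LQ}{{\Lambda_{\QQ}}}
\newcommand{\LR}{{\Lambda_{\RR}}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\Gs}{{\mathcal G}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\ssl}{\mathfrak{sl}}
\newcommand{\ssp}{\mathfrak{sp}}
\newcommand{\QQrank}{\QQ\text{-}\operatorname{rank}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
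\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Geometric rationality beyond equal rank]{Geometric rationality of
Satake compactifications beyond equal rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $D=G/K$ be the symmetric space of a semisimple algebraic group over
$\QQ$, where $G$ is the group of real points and $K$ a maximal compact
subgroup, and let $X=\Gamma\backslash D$ be an arithmetic quotient. Satake
\cite{Satake1} attached a compactification $\overline{D_\sigma}$ of $D$ to
an irreducible representation $(\sigma,U)$. One may equally well start from
a spherical representation $(\pi,V)$, and then we write $D^*_\pi$. This
space is a union of symmetric spaces, its \emph{real boundary components},
among which we count $D$. Call those that meet the closure of a Siegel set
the \emph{Siegel components}. If they are all rational, then $D^*_\pi$ gives
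rise to a compactification $X^*_\pi$ of $X$ \cite{Satake2}, \cite{Borel},
and in the terminology of Casselman \cite{Casselman} it is
\emph{geometrically rational}.

Zucker \cite{Zucker} asked which compactifications have this property. For a
given $\QQ$-structure, Casselman \cite{Casselman} translated it into a
condition on the Tits index. Apart from this criterion there are two lines
of results, both giving sufficient conditions. In one, the hypothesis
concerns only the real group. Baily and Borel \cite{BailyBorel} treated the
closure of a bounded symmetric domain. Saper \cite[Theorem~20]{Saper}
extended their result to every compactification whose real boundary
components are all equal-rank, with some exceptions in $\QQ$-rank $1$ and
$2$. In the other line, rationality is imposed on the representation: Borel
\cite{Borel} treated strongly rational $\sigma$, and Saper
\cite[Theorem~8]{Saper} projectively rational $\sigma$. Geometric
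rationality underlies later work on the cohomology and the fundamental group
of $X^*_\pi$ \cite{SaperL}, \cite{SaperLtwo}, \cite{JMSS}, but we know of no
subsequent extension of Saper's two theorems.

Our first main result removes the equal-rank hypothesis. Say that $D^*_\pi$
is \emph{$A_2$-free} if none of its real boundary components is one of the
four spaces
\begin{equation}\label{eqFour}
SL_3(\RR)/SO(3),\quad SL_3(\CC)/SU(3),\quad SL_3(\HH)/Sp(3),\quad
E_{6(-26)}/F_4 .
\end{equation}
None of these is equal-rank. Theorem~\ref{thmMain} of \S\ref{sectFree} shows
that for almost $\QQ$-simple $G$, \emph{every $A_2$-free Satake
compactification is geometrically rational}, apart from exceptions in
$\QQ$-rank $1$ and $2$ which are determined in \S\ref{sectExceptional}. This
contains \cite[Theorem~20]{Saper}. In arbitrarily large $\QQ$-rank it
applies to compactifications covered by neither of Saper's theorems, and it
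becomes false if any one of the spaces \eqref{eqFour} is allowed
(Examples~\ref{exAll}).

The second main result, Theorem~\ref{thmEvery} of \S\ref{sectVarying}, shows
how far any theorem of this kind can go. It gives a \emph{necessary and
sufficient} condition, in terms of the Satake diagram alone, for $D^*_\pi$
to be geometrically rational for every $\QQ$-structure on $G$, or for every
$\QQ$-simple one. For $\RR$-simple $G$ the condition is invariance under the
diagram automorphisms that preserve the set of white vertices
(Corollary~\ref{corSimple}). If $G$ has no factor $\ssl_m(\HH)$,
$\so^*(2n)$, $\so(1,7)$ or $\mathfrak e_{7(-5)}$, the compactifications that
are geometrically rational for every $\QQ$-structure are exactly the
$\overline{D_\sigma}$ whose highest weight is fixed by all diagram
automorphisms (Corollary~\ref{corNested}).

There are two further results. Theorem~\ref{thmConverse} of
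\S\ref{sectRational} is a converse to \cite[Theorem~8]{Saper}: every
$X^*_\pi$ comes from a representation rational over $\QQ$, although
$D^*_\pi$ need not. Theorem~\ref{thmSiegel} of \S\ref{sectSiegel} assumes
the equal-rank condition only for Siegel components. In $\QQ$-rank at least
$3$ they then all have rational normalizers, and all but the smallest are
rational; the smallest can fail to be.

Casselman's criterion is our starting point, as it was in \cite{Saper}.
Unlike that paper we make free use of the tables of Satake diagrams
\cite{Araki}, \cite[Chapter~X, Table~VI]{Helgason} and of Tits indices
\cite{Tits}. The $\QQ$-structures needed in \S\ref{sectVarying} are obtained
by a variant of the constructions of Borel and Harder \cite{BorelHarder} and
of Prasad and Rapinchuk \cite{PrasadRapinchuk}.

\section{Basic Notions}

We assume throughout that $G$ has no compact simple factor. This is
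harmless. Geometric rationality can be checked on each almost $\QQ$-simple
factor, a factor with a compact part has $\QQ$-rank $0$, and in $\QQ$-rank
$0$ the property always holds. We name $\RR$-simple factors by their Lie
algebras.

Let $\D$ be the Dynkin diagram of $G$ over $\CC$, identified with its set of
vertices. The $*$-action of $\Gal(\overline\QQ/\QQ)$ on $\D$
\cite{BorelTits} has image $\Gs\subseteq\Aut(\D)$, and complex conjugation
acts by $c^*\in\Gs$. For $k=\QQ$ or $\RR$, let $\La_k\subseteq\D$ be the set
of simple roots that are nontrivial on a maximal $k$-split torus, the tori
and orderings being chosen compatibly. Then $\LQ\subseteq\LR$. Vertices in
$\LR$ are \emph{white} and the others \emph{black}; a set is black if all
its vertices are.

The simple $\RR$-roots correspond to the $c^*$-orbits in $\LR$. The simple
$\QQ$-roots correspond, under a restriction map $\rho$, to the $\Gs$-orbits
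in $\LQ$. The parabolic $k$-subgroups have the types $\D-\La$, where
$\La\subseteq\La_k$ is a union of such orbits. If $G$ is almost
$\QQ$-simple, each $\Gs$-orbit meets each component of $\D$, so each
$\RR$-simple factor has $\RR$-rank at least $\QQrank G$.

\begin{defn}
Let $\La,S\subseteq\D$. A \emph{$\La$-block} is a connected component of
$\D-\La$. Let $\kappa_\La(S)$ be the union of the $\La$-blocks that meet
$S$. Let $\partial_\La(S)$ be the set of $\alpha\in\La$ that can be reached
from $S$ by a path, possibly of length $0$, whose only vertex in $\La$ is
$\alpha$.
\end{defn}

Thus $\partial_\La(S)$ consists of $S\cap\La$ and the vertices of $\La$
adjacent to $\kappa_\La(S)$. Both operations commute with unions and with
automorphisms of $\D$ preserving $\La$.

\begin{lem}\label{lemPaths}
Let $\La'\subseteq\La\subseteq\D$ and $S\subseteq\D$.
\begin{enumerate}
\item $\partial_{\La'}(S)=\partial_{\La'}(\partial_\La(S))$.
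\item A $\La'$-block that meets $\La$ meets $S$ if and only if it meets
$\partial_\La(S)$. A $\La'$-block disjoint from $\La$ is a $\La$-block.
\end{enumerate}
In particular $\kappa_\La(S)$ and $\partial_\La(S)$ determine
$\kappa_{\La'}(S)$ and $\partial_{\La'}(S)$.
\end{lem}

\begin{proof}
Take a path from $S$ that meets $\La'$ only at its end. Its first vertex in
$\La$ lies in $\partial_\La(S)$, which gives one inclusion in (1). The other
follows by concatenating paths.

Let $B$ be a $\La'$-block meeting $\La$. If $s\in B\cap S$, join $s$ to
$\La$ inside $B$; the first vertex in $\La$ lies in $B\cap\partial_\La(S)$.
Conversely, if $\alpha\in B\cap\partial_\La(S)$, a path from $S$ to $\alpha$
as in the definition avoids $\La'$, so it lies in $B$. The remaining
assertions are clear.
\end{proof}

\section{Satake Compactifications and Geometric Rationality}

Let $(\pi,V)$ be an irreducible representation, nontrivial on each simple
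factor, with highest weight $\chi$ and a $K$-fixed vector $v\ne0$. Then
$D^*_\pi$ is the closure of $G\cdot[v]$ in $\PP(V)$. Let $\delta\subseteq\D$
be the set of simple roots not orthogonal to $\chi$. We choose $K$ so that
its Cartan involution preserves the maximal $\RR$-split torus. The following
facts are standard; see \cite{Satake1}, \cite{Casselman},
\cite[\S I.4]{BorelJi} and \cite[\S\S2--4]{Saper}.

(S1) The compactification $D^*_\pi$ determines and is determined by
$\delta$. The sets $\delta$ that occur are the $c^*$-stable subsets of $\LR$
meeting every component of $\D$.

(S2) Each $c^*$-stable $\La\subseteq\LR$ gives a standard real boundary
component $D_\La$. Its normalizer $P$ is the standard parabolic subgroup of
type $\D-\partial_\La(\delta)$, and $D_\La$ is the symmetric space of the
factor of the Levi quotient $L_P$ with simple roots $\kappa_\La(\delta)$.
(In \cite{Saper} these two sets are written $\omega(\D-\La)$ and
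$\kappa(\D-\La)$.) Every real boundary component is a translate of exactly
one standard one, and $D_\La=D_{\La'}$ if and only if
$\kappa_\La(\delta)=\kappa_{\La'}(\delta)$. A set of simple $\RR$-roots is
the set of simple restricted roots of some $D_\La$ if and only if each of
its connected components meets the image of $\delta$.

(S3) Write $v=\sum v_\lambda$ as a sum of weight vectors; then $v_\chi\ne0$.
Let $x_\La\in\PP(V)$ be the line through the sum of those $v_\lambda$ for
which $\chi-\lambda$ involves no simple root in $\La$. This point lies in
$D_\La$ and depends only on $D_\La$. Its stabilizer is $(K\cap P)Z$, where
$Z\subseteq P$ is the subgroup acting trivially on $D_\La$.

(S4) Let $(\sigma,U)$ be irreducible and let $S$ be the set of simple roots
not orthogonal to its highest weight. If $S$ is $c^*$-stable and meets every
component, then $\overline{D_\sigma}$ is the compactification with
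$\delta=\partial_\LR(S)$ \cite[Corollary~4 and proof of Theorem~8]{Saper}.

The Siegel components are the $D_\La$ with $\La\subseteq\LQ$ stable under
$\Gs$; the smallest is $D_\LQ$. A boundary component is \emph{rational} if
its normalizer $P$ is defined over $\QQ$ and the image of $Z$ in $L_P$ has a
cocompact subgroup which is a normal $\QQ$-subgroup of $L_P$. Geometric
rationality means that every Siegel component is rational.

It will be useful to state Casselman's conditions for data that do not
necessarily come from a $\QQ$-structure.

\begin{defn}
Let $\A\subseteq\Aut(\D)$ be a subgroup and let $\La\subseteq\LR$ be
$\A$-stable. We call $\delta$ \emph{$(\A,\La)$-rational} if
\begin{itemize}
\item[(R1)] $\partial_\La(\delta)$ is $\A$-stable, and
\item[(R2)] every white vertex of $\A\cdot\kappa_\La(\delta)$ lies in
$\kappa_\La(\delta)$.
\end{itemize}
\end{defn}

Condition (R2) says that if a $\La$-block meets $\delta$, then each of its
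$\A$-translates meets $\delta$ or is black. Both conditions depend on $\A$
only through its orbits in $\D$, and both hold if $\delta$ is $\A$-stable.

\begin{thm}[{Casselman \cite[Theorems 8.2, 8.4]{Casselman}; see
\cite[Theorem~5]{Saper}}]\label{thmCasselman}
$D^*_\pi$ is geometrically rational if and only if $\delta$ is
$(\Gs,\LQ)$-rational.
\end{thm}

When the $\QQ$-structure is fixed we abbreviate
$\partial=\partial_\LQ(\delta)$. This set is $c^*$-stable, and it meets
every component of $\D$ that meets $\LQ$.

\begin{lem}\label{lemMonotone}
Suppose $\delta$ is $(\A,\La)$-rational. If $\A'\subseteq\A$ is a subgroup
and $\La'\subseteq\La$ is $\A'$-stable, then $\delta$ is
$(\A',\La')$-rational.
\end{lem}

\begin{proof}
Condition (R1) follows from Lemma~\ref{lemPaths}(1). Let $B$ be a
$\La'$-block meeting $\delta$ and let $a\in\A'$. If $B$ is a $\La$-block,
then $aB$ meets $\delta$ or is black by hypothesis. Otherwise $B$ meets
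$\partial_\La(\delta)$ by Lemma~\ref{lemPaths}(2). Then so does $aB$, and
the same lemma shows that $aB$ meets $\delta$.
\end{proof}

\begin{lem}\label{lemModel}
The set $\delta$ is $(\A,\La)$-rational if and only if there is an
$\A$-stable $S\subseteq\D$ such that $\delta'=\partial_\LR(S)$ satisfies
$\kappa_\La(\delta')=\kappa_\La(\delta)$ and
$\partial_\La(\delta')=\partial_\La(\delta)$.
\end{lem}

\begin{proof}
Apply Lemma~\ref{lemPaths} to $\La\subseteq\LR$. For any $S$ it shows that
$\partial_\La(\delta')=\partial_\La(S)$, and that $\kappa_\La(\delta')$ is
the union of the $\La$-blocks that meet $S$ and are not black. If $S$ is
$\A$-stable, these two sets satisfy (R1) and (R2).

Conversely, assume (R1) and (R2) and put
\begin{equation}\label{eqS}
S=\partial_\La(\delta)\cup\A\cdot\kappa_\La(\delta).
\end{equation}
Since $\partial_\La(\kappa_\La(\delta))\subseteq\partial_\La(\delta)$,
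condition (R1) gives $\partial_\La(S)=\partial_\La(\delta)$. The blocks
meeting $S$ are the $\A$-translates of the blocks meeting $\delta$. By (R2),
and because $\delta\subseteq\LR$, those that are not black are exactly the
blocks meeting $\delta$.
\end{proof}

\section{Representations Rational over $\QQ$}\label{sectRational}

Call two Satake compactifications, with sets $\delta$ and $\delta'$,
\emph{$\QQ$-equivalent} if $\kappa_\La(\delta)=\kappa_\La(\delta')$ and
$\partial_\La(\delta)=\partial_\La(\delta')$ for all $\Gs$-stable
$\La\subseteq\LQ$. In other words, corresponding Siegel components have the
same groups $P$ and $Z$. By Lemma~\ref{lemPaths} it is enough to check this
for $\La=\LQ$.

Let $x_0\in D$ be the point fixed by $K$ and let $A$ be the identity
component of the real points of the maximal $\QQ$-split torus. For $t>0$ let
$A_t$ be the set of $a\in A$ with $a^\beta\ge t$ for all simple $\QQ$-roots
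$\beta$.

\begin{prop}\label{propTopology}
Let $D^*_\pi$ and $D^*_{\pi'}$ be $\QQ$-equivalent. The identity of $D$
extends to a $G$-equivariant bijection $\Phi$ between the unions of the
$G$-translates of their Siegel components. For every compact
$\Omega\subseteq G$ and every $t>0$, $\Phi$ restricts to a homeomorphism
between the two closures of $\Omega A_tx_0$.
\end{prop}

\begin{proof}
Let $\La$ run over the $\Gs$-stable subsets of $\LQ$. By (S2) and (S3), the
points $x_\La\in D^*_\pi$ and $x'_\La\in D^*_{\pi'}$ have the same
stabilizer. Two points $x_\La$ coincide if their sets $\kappa_\La(\delta)$
agree and otherwise lie in different orbits, and likewise for the $x'_\La$.
Hence $\Phi(gx_\La)=gx'_\La$ is a well-defined equivariant bijection.

The coordinates $a^{-\beta}$ identify $A_t$ with $(0,1/t]^r$, where
$r=\QQrank G$. Put $\overline A_t=[0,1/t]^r$. The vector
$a^{-\chi}\pi(a)v=\sum a^{\lambda-\chi}v_\lambda$ is a polynomial in these
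coordinates, and its component $v_\chi$ is constant and nonzero. So
$(g,a)\mapsto gax_0$ extends to a continuous map $f$ from
$\Omega\times\overline A_t$ onto the closure of $\Omega A_tx_0$ in
$D^*_\pi$. Define $f'$ in the same way for $\pi'$.

Given $y\in\overline A_t$, let $\La$ be the inverse image under $\rho$ of
the set of vanishing coordinates. Let $a\in A$ be obtained from $y$ by
replacing those coordinates with $1$. Then $f(g,y)=gax_\La$ and
$f'(g,y)=gax'_\La$, so $f'=\Phi\circ f$. Both $f$ and $f'$ are quotient
maps, being continuous surjections of compact Hausdorff spaces, and the last
assertion follows.
\end{proof}

\begin{thm}\label{thmConverse}
A Satake compactification $D^*_\pi$ is geometrically rational if and only if
it is $\QQ$-equivalent to $\overline{D_\sigma}$ for some irreducible
representation $(\sigma,U)$ defined over $\QQ$. In that case the identity of
$X$ extends to a homeomorphism from $X^*_\pi$ to the Satake compactification
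of $X$ associated to $\sigma$.
\end{thm}

\begin{proof}
If $\sigma$ is defined over $\QQ$, its highest weight is $\Gs$-invariant.
Any compactification $\QQ$-equivalent to $\overline{D_\sigma}$ is then
geometrically rational by (S4), Lemma~\ref{lemModel} and
Theorem~\ref{thmCasselman}.

Conversely, let $D^*_\pi$ be geometrically rational and define $S$ by
\eqref{eqS} with $(\A,\La)=(\Gs,\LQ)$. It is $\Gs$-stable and meets every
component. Sum the fundamental weights indexed by $S$, and let $\mu$ be a
positive multiple of this sum lying in the root lattice. An irreducible
representation whose highest weight is $\Gs$-invariant and lies in the root
lattice is defined over $\QQ$ \cite[Th\'eor\`eme~3.3]{TitsRep}. Let $\sigma$
have highest weight $\mu$. By (S4) and the proof of Lemma~\ref{lemModel},
$\overline{D_\sigma}$ is $\QQ$-equivalent to $D^*_\pi$.

Finally, a finite union of rational translates of a Siegel set is a
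fundamental set for $\Gamma$, and such a union has the form $\Omega A_tx_0$.
Its closure maps continuously onto the Hausdorff space $X^*_\pi$
\cite{Satake2}, \cite{Borel}. So $X^*_\pi$ is the quotient of this closure
by $\Gamma$-equivalence. The same is true for $\sigma$, and
Proposition~\ref{propTopology} identifies the two quotients.
\end{proof}

\section{$A_2$-free Satake Compactifications}\label{sectFree}

The spaces \eqref{eqFour} are the symmetric spaces of noncompact type with
restricted root system $A_2$. By (S2), $D^*_\pi$ is therefore $A_2$-free if
and only if no simple $\RR$-root in the image of $\delta$ lies on a simple
edge of the restricted Dynkin diagram. We will use the following observation
twice.
\begin{equation}\label{eqLast}
\parbox{.86\textwidth}{In an irreducible root system of rank $r\ge3$, a
simple root that lies on no simple edge exists only in types $B_r$, $C_r$,
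$BC_r$, and it is the last simple root.}
\end{equation}

Number each component $C$ of $\D$ as in Bourbaki, writing $B_2$ for $C_2$
and $A_3$ for $D_3$. Define the \emph{level} $h(\alpha)$ of $\alpha\in C$ to
be $1$ plus its distance from $\{\alpha_1,\alpha_n\}$ in type $A_n$, from
$\alpha_2$ in type $E_6$, and from $\alpha_1$ in all other types. Except in
type $D_4$, every isomorphism between components preserves $h$. By the
$\RR$-rank of $C$ we mean that of the corresponding $\RR$-simple factor.

\begin{defn}
The set $\delta$ is \emph{terminal on $C$} if $\delta\cap C$ consists of
those white vertices of $C$ whose level is greatest among the white vertices
of $C$.
\end{defn}

\begin{lem}\label{lemTable}
Let $D^*_\pi$ be $A_2$-free. Then every $\RR$-simple factor of $G$ appears
in Table~\textup{\ref{tabFactors}}, and each component $C$ has the following
properties.
\begin{enumerate}
\item Two white vertices of $C$ with the same level are equal or exchanged
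by $c^*$.
\item If $C$ does not have $\RR$-rank $2$, then $\delta$ is terminal on $C$.
\item Let $l$ be the level of a white vertex of $C$, but not the greatest
such level. Then all vertices of $C$ of level $l$ are white. Each connected
component of $\{\alpha\in C\mid h(\alpha)>l\}$ which is not black contains a
white vertex of greatest level and is adjacent to every vertex of $C$ of
level $l$.
\end{enumerate}
\end{lem}

\begin{table}[ht]
\begin{tabular}{lll}
Type of $C$ & Factor & Levels of white vertices\\ \hline
$A_n$ & $\su(p,n+1-p)$, $2p\le n+1$ & $1,\dots,p$\\
$A_1$ & $\ssl_2(\CC)$ & $1$\\
$A_3$ & $\ssl_2(\HH)$ & $2$\\
$B_n$, $C_n$ & split or complex & $1,\dots,n$\\
$B_n$, $n\ge2$ & $\so(p,2n+1-p)$, $p<n$ & $1,\dots,p$\\
$C_n$, $n\ge3$ & $\ssp(p,n-p)$, $2p\le n$ & $2,4,\dots,2p$\\
$D_n$, $n\ge4$ & $\so(p,2n-p)$, $p<n$ & $1,\dots,p$\\
$D_n$, $n\ge5$ & $\so^*(2n)$ & $2,4,\dots,2\lfloor n/2\rfloor-2$, and $n-1$\\
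$E_6$ & $\mathfrak e_{6(-14)}$ & $1,4$\\
$E_7$ & $\mathfrak e_{7(-25)}$ & $1,5,6$\\
$F_4$ & $\mathfrak f_{4(-20)}$ & $4$\\
$G_2$ & split or complex & $1,2$\\ \hline
\end{tabular}
\medskip
\caption{The possible factors. In type $D_4$ we take $\alpha_1$ to be the
unique white end vertex fixed by $c^*$.}
\label{tabFactors}
\end{table}

\begin{proof}
By \eqref{eqLast} the restricted root system of a factor has rank $1$ or has
type $B_r$, $C_r$, $BC_r$ or $G_2$. The table lists all simple real Lie
algebras with such a system, and the white vertices and property (1) are
read off from their Satake diagrams. In particular the simple $\RR$-roots of
the factor correspond to the levels listed. In $\RR$-rank at least $3$ the
last simple root is the one of greatest level, so (2) follows from
\eqref{eqLast}. In $\RR$-rank $1$ it is trivial.

In (3), level $l$ consists of a single vertex, except in $\su(p,n+1-p)$
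where it consists of the white vertices $\alpha_l$ and $\alpha_{n+1-l}$. The
set $\{h>l\}$ is connected and adjacent to each of these, unless $C$ has
type $D_n$ and $l=n-2$. In that case its components are $\{\alpha_{n-1}\}$
and $\{\alpha_n\}$, which have level $n-1$ and are adjacent to
$\alpha_{n-2}$.
\end{proof}

\begin{lem}\label{lemTerminal}
Let $G$ be almost $\QQ$-simple of positive $\QQ$-rank, let $D^*_\pi$ be
$A_2$-free, and suppose $h$ is $\Gs$-invariant. Let $l$ be the greatest
level in $\LQ$ and let $T$ be the set of vertices of $\LQ$ of level $l$. If
$\delta$ is terminal on $C$, then $\partial\cap C=T\cap C$. If $\delta$ is
terminal on every component, then $D^*_\pi$ is geometrically rational.
\end{lem}

\begin{proof}
The set $T$ is $\Gs$-stable, so it meets $C$. By Lemma~\ref{lemTable}(1) it
contains all white vertices of $C$ of level $l$. Let $\delta$ be terminal on
$C$. We claim that $\partial\cap C=T\cap C$, and that a $\LQ$-block in $C$
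meets $\delta$ if and only if it is not black and lies in $\{h>l\}$.

If $l$ is the greatest level of a white vertex of $C$, then
$\delta\cap C=T\cap C$. No block in $C$ meets $\delta$, and $\{h>l\}\cap C$
is black, so the claim holds. Otherwise Lemma~\ref{lemTable}(3) shows that
$T\cap C$ is the whole of level $l$ in $C$. The components of
$\{h>l\}\cap C$ are therefore $\LQ$-blocks. They contain $\delta\cap C$, and
the claim follows from the rest of Lemma~\ref{lemTable}(3).

If $\delta$ is terminal on every component, the claim gives $\partial=T$,
which implies (R1). It also gives (R2), since $\Gs$ permutes the blocks
lying in $\{h>l\}$.
\end{proof}

\begin{thm}\label{thmMain}
Let $G$ be almost $\QQ$-simple and let $D^*_\pi$ be an $A_2$-free Satake
compactification. Then $D^*_\pi$ is geometrically rational in each of the
following cases.
\begin{enumerate}
\item $\QQrank G\ge3$.
\item The components of $\D$ are not of type $D_4$, and $\delta$ is terminal
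on every component of $\RR$-rank $2$.
\item The components of $\D$ are of type $D_n$, $n\ge4$, and no real
boundary component is a real hyperbolic space of odd dimension.
\end{enumerate}
\end{thm}

\begin{proof}
We may assume $\QQrank G>0$. Case (2) follows from Lemmas~\ref{lemTable}(2)
and~\ref{lemTerminal}.

In case (1) every component has $\RR$-rank at least $3$, so $\delta$ is
terminal on all of them. To apply Lemma~\ref{lemTerminal} it remains to see
that $h$ is $\Gs$-invariant in type $D_4$. There every factor is $\so(3,5)$.
The stabilizer of $C$ in $\Gs$ has at least three orbits on $C$, and it
contains $c^*$, which exchanges $\alpha_3$ and $\alpha_4$. Hence $\alpha_1$
is the only end vertex of $C$ fixed by this stabilizer. So $\Gs$ permutes
the vertices $\alpha_1$ and preserves $h$.

Consider case (3). If $\delta$ contained the vertices of level $p$ in a
factor $\so(p,2n-p)$, the hyperbolic space of $\so(1,2n-2p+1)$ would be a
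boundary component. By Lemma~\ref{lemTable}(2), such a factor therefore has
$p=2$ and $\delta\cap C=\{\alpha_1\}$. In a factor $\so^*(10)$ the vertex
$\alpha_2$ would give the hyperbolic space of $\ssl_2(\HH)=\so(1,5)$. So
$\delta$ is terminal on every factor $\so^*(2n)$, $n\ge5$. If these are the
only factors, case (2) applies.

Otherwise let $C$ belong to a factor $\so(2,2n-2)$. Then $\LQ\cap C$ is a
nonempty subset of $\{\alpha_1,\alpha_2\}$. If it contains $\alpha_1$, the
$\Gs$-orbit of $\alpha_1$ is white. This excludes the factors $\so^*(2n)$
with $n\ge5$ and shows that $\delta$ is that orbit, hence $\Gs$-stable. In
the remaining case $\LQ$ consists of the vertex $\alpha_2$ of each
component. Then $\partial=\LQ$, and in both kinds of factor every block that
is not black meets $\delta$. So (R1) and (R2) hold.
\end{proof}

\begin{rems}
(1) The theorem contains \cite[Theorem~20]{Saper}. There all real boundary
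components are assumed equal-rank, which excludes the spaces \eqref{eqFour}
and the hyperbolic spaces of odd dimension. In type $D_n$ case (3) therefore
applies. In the other types, suppose $\delta$ is not terminal on a factor of
$\RR$-rank $2$. The simple $\RR$-root of lower level then gives a boundary
component which is a real hyperbolic space. Its dimension is $3$ for
$\su(2,q)$ and for complex factors, $5$ for $\ssp(2,q)$, $7$ for
$\mathfrak e_{6(-14)}$, and $2$ for $\so(2,2n-1)$ and split $G_2$. The last
two possibilities are ruled out by the additional hypothesis of
\cite[Theorem~20]{Saper}, so case (2) applies.

(2) If in case (2) no factor is $\so^*(4m)$, the table shows that
$\delta=\partial_\LR(S)$, where $S$ is the set of vertices of maximal level.
Given Lemma~\ref{lemTable}, that part of the theorem can thus also be
deduced from \cite[Theorem~8]{Saper}. This is not possible in general; see
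Example~\ref{exAll}(1).
\end{rems}

\section{Equal-rank Siegel Components}\label{sectSiegel}

A semisimple real group, or its symmetric space, is \emph{equal-rank} if a
maximal compact subgroup has the same absolute rank as the group. This holds
if and only if $c^*$ is the opposition involution of its Dynkin diagram
\cite{BorelCasselman}, \cite[Lemma~12]{Saper}. Hence if $D_\La$ is
equal-rank, $c^*$ acts on each component $\psi$ of $\kappa_\La(\delta)$ as
the opposition involution $\iota_\psi$ of $\psi$.

The diagram $\D-\LQ$ is that of the semisimple anisotropic kernel of $G$
over $\QQ$, and $D_\LQ$ is a product of irreducible factors of the symmetric
space of this kernel. Condition (R2) for $(\Gs,\LQ)$ says:
\begin{itemize}
\item[(K)] for each almost $\QQ$-simple factor $M$ of the anisotropic
kernel, either all or none of the irreducible factors of the symmetric space
of $M$ occur in $D_\LQ$.
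\end{itemize}

\begin{thm}\label{thmSiegel}
Let $G$ be almost $\QQ$-simple of $\QQ$-rank $r\ge3$. Assume that $D_\La$ is
equal-rank whenever $\La$ is obtained from $\LQ$ by deleting two
$\Gs$-orbits. Then the normalizer of every Siegel component is defined over
$\QQ$, and every Siegel component other than $D_\LQ$ is rational. Moreover
$D^*_\pi$ is geometrically rational if and only if \textup{(K)} holds.
\end{thm}

\begin{proof}
We first show that $\partial$ is a single $\Gs$-orbit. Let
$\alpha\in\partial$, let $\beta=\rho(\alpha)$, and let $\gamma$ be a simple
$\QQ$-root adjacent to $\beta$. Put $\La=\LQ-\rho^{-1}\{\beta,\gamma\}$ and
let $\psi$ be the $\La$-block containing $\alpha$. By
Lemma~\ref{lemPaths}(2), $\psi$ is a component of $\kappa_\La(\delta)$, so
\begin{equation}\label{eqIota}
\iota_\psi\alpha=c^*\alpha .
\end{equation}
The Levi $\QQ$-subgroup of type $\D-\La$ has simple $\QQ$-roots $\beta$ and
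$\gamma$. Its absolute opposition involution induces the relative one, since
a parabolic $\QQ$-subgroup has an opposite defined over $\QQ$. By
\eqref{eqIota} the relative involution fixes $\beta$, so $\{\beta,\gamma\}$
is not of type $A_2$. Now \eqref{eqLast} shows that the $\QQ$-root system
has type $B_r$, $C_r$ or $BC_r$ and that $\beta$ is its last simple root.
Thus $\partial$ lies in the single orbit $T=\rho^{-1}(\beta)$.

Since $\partial$ meets every component, $\partial=T$ if $T$ has only one
vertex in each. If not, the tables of \cite{Tits} leave two possibilities
for the component $C$ containing $\alpha$, because the outer forms of $E_6$
of rank at least $3$ have relative type $F_4$ and the triality forms have
rank at most $2$. For some $d\ge1$ they are as follows.
\begin{itemize}
\item $C$ has type $A_n$ and $\LQ\cap C$ consists of the pairs
$\{\alpha_{jd},\alpha_{n+1-jd}\}$, $1\le j\le r$, of which $T\cap C$ is the
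last. Then $\psi=\{\alpha_i\mid (r-2)d<i<n+1-(r-2)d\}$.
\item $C$ has type $D_n$ with $n=rd+1$, and $\LQ\cap C$ consists of the
$\alpha_{jd}$, $1\le j<r$, together with
$T\cap C=\{\alpha_{n-1},\alpha_n\}$. Then $\psi=\{\alpha_i\mid i>(r-2)d\}$
has type $D_{2d+1}$.
\end{itemize}
In both cases $\iota_\psi$ exchanges the two vertices of $T\cap C$. By
\eqref{eqIota} and the $c^*$-stability of $\partial$, both lie in
$\partial$. Hence $\partial=T$. This is (R1), and the last assertion follows
from Theorem~\ref{thmCasselman}.

Now let $\La\subseteq\LQ$ be any $\Gs$-stable set. By
Lemma~\ref{lemPaths}(1), $\partial_\La(\delta)=\partial_\La(T)$ is
$\Gs$-stable, so the normalizer $P$ of $D_\La$ is defined over $\QQ$. If
$T\subseteq\La$, then $\delta\cap\LQ\subseteq\La$ and each $\LQ$-block
meeting $\delta$ is a $\La$-block, so $D_\La=D_\LQ$. Otherwise
$T\cap\La=\emptyset$. Each vertex of $\delta$ is then joined to a vertex of
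$T$ by a path avoiding $\La$, and conversely. So
$\kappa_\La(\delta)=\kappa_\La(T)$ is $\Gs$-stable. The connected center of
$L_P$ and the simple factors of $L_P$ outside $\kappa_\La(\delta)$ therefore
generate a normal $\QQ$-subgroup. It has finite index in the image of $Z$,
so $D_\La$ is rational.
\end{proof}

\section{Varying the Rational Structure}\label{sectVarying}

In this section only the real group is given. A \emph{$\QQ$-structure} on
$G$ is a $\QQ$-group together with an $\RR$-isomorphism onto the adjoint
algebraic group $\mathbf G$ of $G$. Passing to the adjoint group does not
affect geometric rationality, by Theorem~\ref{thmCasselman}. The data $\D$,
$c^*$, $\LR$ and $\delta$ are fixed, while $\Gs$ and $\LQ$ vary with the
$\QQ$-structure. Write $\Aut(\D,\La)$ for the stabilizer of $\La$ in
$\Aut(\D)$. Its elements need not preserve $\LR$ or commute with $c^*$.

The next proposition is close to the existence theorem of
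\cite{PrasadRapinchuk}. Only the real place matters here, so we can derive
it from the following fact \cite[Proposition~6.17]{PlatonovRapinchuk}: for a
connected linear algebraic $\QQ$-group $M$, the map
$H^1(\QQ,M)\to H^1(\RR,M)$ is surjective.

\begin{prop}\label{propRealize}
Let $\La\subseteq\LR$ be $c^*$-stable and let $\A=\Aut(\D,\La)$. There is a
$\QQ$-structure on $G$ such that $\La\subseteq\LQ$ and $\Gs$ is a subgroup
of $\A$ with the same orbits in $\D$ as $\A$.
\end{prop}

\begin{proof}
Sort the components $C$ according to the isomorphism class of the pair
$(C,\La\cap C)$. Since $c^*\in\A$, each class corresponds to a real factor
of $\mathbf G$, and we may treat these factors separately. So assume there
is a single class, with $d$ components.

The group $\Aut(C,\La\cap C)$ is a symmetric group $\mathfrak S_m$ with
$m\le3$, and each of its orbits in $C$ is a point or the standard
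$m$-element set. Thus $\A\cong\mathfrak S_m\wr\mathfrak S_d$ is the group of
all permutations of a set $I$ that preserve a partition into $d$ parts of
size $m$. Each $\A$-orbit in $\D$ is an equivariant image of $I$. A subgroup
of $\A$ that is transitive on $I$ therefore has the same orbits in $\D$ as
$\A$.

Choose a number field $k$ of degree $d$ whose real places correspond to the
parts stabilized by $c^*$. Then choose an extension $E/k$ of degree $m$
having, above each real place, as many real places as $c^*$ has fixed points
in the corresponding part. Both choices are possible by weak approximation:
take a monic polynomial which is close to prescribed separable ones at the
real places and Eisenstein at one finite place. We can now identify $I$ with
$\Hom(E,\CC)$, partitioned by restriction to $k$, in such a way that $c^*$
is complex conjugation. This gives a homomorphism
$\varphi\colon\Gal(\overline\QQ/\QQ)\to\A$ which sends complex conjugation
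to $c^*$ and whose image is transitive on $I$.

Let $\mathbf G_0$ be the quasi-split adjoint $\QQ$-group with diagram $\D$
and $*$-action $\varphi$. It has a parabolic $\QQ$-subgroup $P_0$ of type
$\D-\La$, with a Levi $\QQ$-subgroup $M_0$. Likewise $\mathbf G$ has a
parabolic $\RR$-subgroup $P$ of this type, with a Levi $\RR$-subgroup $M$.
Choose a $\CC$-isomorphism $f\colon\mathbf G_0\to\mathbf G$ which induces
the identity on $\D$ and carries $(P_0,M_0)$ to $(P,M)$. Complex conjugation
acts in the same way on the two diagrams, so the cocycle
$z=f^{-1}\circ\overline f$ is an inner automorphism. It preserves $P_0$ and
$M_0$, hence $z\in M_0(\CC)$.

Lift the class of $z$ in $H^1(\RR,M_0)$ to $H^1(\QQ,M_0)$, and twist
$\mathbf G_0$ by a cocycle representing the lift. The twisted group has
$*$-action $\varphi$ and contains the twist of $P_0$ as a parabolic
$\QQ$-subgroup, so $\La\subseteq\LQ$. After composition with an inner
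automorphism, $f$ is an $\RR$-isomorphism from this group onto $\mathbf G$,
and it still induces the identity on $\D$.
\end{proof}

\begin{thm}\label{thmEvery}
Let $D^*_\pi$ be any Satake compactification.
\begin{enumerate}
\item It is geometrically rational for every $\QQ$-structure on $G$ if and
only if $\delta$ is $(\Aut(\D,\La),\La)$-rational for every $c^*$-stable
$\La\subseteq\LR$.
\item It is geometrically rational for every $\QQ$-simple $\QQ$-structure if
and only if this holds for those $\La$ for which $\Aut(\D,\La)$ is
transitive on the components of $\D$.
\item Suppose that the components of $\D$ are mutually isomorphic and that
no factor of $G$ is $\so(1,7)$ or $\so^*(4m)$, $m\ge2$. Let $\La_{\max}$ be
the largest $\Aut(\D)$-stable set of white vertices. Then the condition in
\textup{(2)} is equivalent to the single condition that $\delta$ be
$(\Aut(\D),\La_{\max})$-rational.
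\end{enumerate}
\end{thm}

\begin{proof}
For any $\QQ$-structure we have $\Gs\subseteq\Aut(\D,\LQ)$, and the
structure is $\QQ$-simple exactly when $\Gs$ is transitive on the
components. So the conditions in (1) and (2) are sufficient, by
Theorem~\ref{thmCasselman}.

For necessity, fix $\La$ and take the $\QQ$-structure of
Proposition~\ref{propRealize}. It is $\QQ$-simple if $\La$ is as in (2). By
hypothesis $\delta$ is $(\Gs,\LQ)$-rational, hence $(\Gs,\La)$-rational by
Lemma~\ref{lemMonotone}. As $\Gs$ and $\Aut(\D,\La)$ have the same orbits,
$\delta$ is $(\Aut(\D,\La),\La)$-rational.

In (3), $\La_{\max}$ is one of the sets in (2). By Lemma~\ref{lemMonotone}
it suffices to show that it contains every other such set $\La$. The
excluded factors are the only ones in whose Satake diagram $\LR\cap C$ is
not $\Aut(C)$-stable. Let $\alpha\in\La\cap C$ and $a\in\Aut(\D)$, and
choose $b\in\Aut(\D,\La)$ with $bC=aC$. Then $b\alpha$ is white and
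$ab^{-1}$ restricts to an automorphism of $aC$, so $a\alpha$ is white. Thus
$\alpha\in\La_{\max}$.
\end{proof}

\begin{cor}\label{corSimple}
Let $G$ be $\RR$-simple. Then $D^*_\pi$ is geometrically rational for every
$\QQ$-structure if and only if $\delta$ is stable under $\Aut(\D,\LR)$.
\end{cor}

\begin{proof}
For $\La=\LR$ we have $\partial_\La(\delta)=\delta$ and
$\kappa_\La(\delta)=\emptyset$. Unless $G$ is $\so(1,7)$ or $\so^*(4m)$, we
have $\La_{\max}=\LR$, and the corollary is Theorem~\ref{thmEvery}(3).

In those two cases we show that both conditions hold for every $\delta$. No
automorphism of $\D$ carries a white vertex to a different white vertex.
Hence $\delta$ is $\Aut(\D,\LR)$-stable, and (R1) holds for every $\La$. If
$a\in\Aut(\D,\La)$ moves a $\La$-block $B$, it moves every vertex of $B$, so
$B$ is a single end vertex. If this vertex lies in $\delta$, then $aB$ is
black. This proves (R2).
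\end{proof}

\begin{cor}\label{corNested}
Suppose no factor of $G$ is $\ssl_m(\HH)$ with $m\ge2$, $\so^*(2n)$ with
$n\ge4$, $\so(1,7)$, or $\mathfrak e_{7(-5)}$. Then $D^*_\pi$ is
geometrically rational for every $\QQ$-structure if and only if it is
$\overline{D_\sigma}$ for an irreducible $(\sigma,U)$ whose highest weight
is fixed by $\Aut(\D)$.
\end{cor}

\begin{proof}
By (S1) and (S4), the second condition means that $\delta=\partial_\LR(S)$
for an $\Aut(\D)$-stable set $S$. It is sufficient by Lemma~\ref{lemModel}.

For the converse, note that under our hypothesis each $\LR\cap C$ is
$\Aut(C)$-stable, and that for components of a given type these sets are
totally ordered by inclusion. Indeed, apart from $C$ itself they are the
sets $\{h\le p\}$ in types $A_n$, $B_n$ and $D_n$ ($n\ge5$ in the last
case), and the sets $\{\alpha_2,\alpha_4,\dots,\alpha_{2p}\}$ in type $C_n$.
In type $E_6$ they are
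$\{\alpha_1,\alpha_6\}\subset\{\alpha_1,\alpha_2,\alpha_6\}$. In each other
type at most one proper subset occurs.

For each type choose a component $C_0$ with the largest white set, and let
$S$ be the union of the $\Aut(\D)$-translates of the sets $\delta\cap C_0$.
Let $a\colon C_0\to C$ be any isomorphism onto a component. Let $\La$ be the
union of the copies of $\LR\cap C$ in $C$, $c^*C$, $C_0$ and $c^*C_0$. It is
white and $c^*$-stable, and $a$ extends to an element of $\Aut(\D,\La)$.
Condition (R1), which holds by Theorem~\ref{thmEvery}(1), gives
\[
\delta\cap C=\partial_\La(\delta)\cap C
=a\,\partial_\La(\delta\cap C_0)=\partial_\LR\bigl(a(\delta\cap C_0)\bigr).
\]
Taking the union over all $a$ and $C$ yields $\delta=\partial_\LR(S)$.
\end{proof}

\section{Exceptional Cases}\label{sectExceptional}

We return to a fixed $\QQ$-structure and settle the $A_2$-free
compactifications in $\QQ$-rank $1$ and $2$. This extends
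\cite[Theorem~22]{Saper}. Call $G$ a \emph{triality form} if it is the
restriction of scalars of a group of type ${}^3D_4$ or ${}^6D_4$, up to
isogeny.

\begin{thm}\label{thmExceptional}
Let $G$ be almost $\QQ$-simple and let $D^*_\pi$ be $A_2$-free.
\begin{enumerate}
\item Let $\QQrank G=2$. If $G$ is a triality form, $D^*_\pi$ is not
geometrically rational. Otherwise it is geometrically rational if and only
if $\delta$ is $\Gs$-stable or $\rho(\partial)$ is a single root.
\item Let $\QQrank G=1$. Then the normalizer of every Siegel component is
defined over $\QQ$, and $D^*_\pi$ is geometrically rational if and only if
\textup{(K)} holds.
\end{enumerate}
\end{thm}

\begin{proof}
(1) A triality form of $\QQ$-rank $2$ is quasi-split \cite{Tits}. Every
factor is then $\so(3,5)$, and $\partial=\delta$ contains exactly two of the
three end vertices of each component. So (R1) fails. For the other forms of
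type $D_4$ and $\QQ$-rank $2$, the set $\LQ\cap C$ consists of the center
and one end vertex \cite{Tits}. That end vertex is white and fixed by $c^*$,
so it is $\alpha_1$. Hence $h$ is $\Gs$-invariant in all remaining cases. By
Lemma~\ref{lemTable}(1), $\LQ$ consists of all white vertices of two levels
$l'<l$, and each of the two levels forms one $\Gs$-orbit.

Suppose every component has $\RR$-rank $2$. Then $\LQ=\LR$, so $D^*_\pi$ is
geometrically rational if and only if $\partial=\delta$ is $\Gs$-stable. If
$\rho(\partial)$ is a single root, then $\delta$ lies in one orbit. Being
$c^*$-stable and meeting every component, it is the whole orbit by
Lemma~\ref{lemTable}(1). This proves the assertion in this case.

Suppose some component $C$ has $\RR$-rank at least $3$. By
Lemmas~\ref{lemTable}(2) and~\ref{lemTerminal}, all vertices of
$\partial\cap C$ have level $l$. If $\delta$ is terminal on every component,
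then $D^*_\pi$ is geometrically rational and $\rho(\partial)$ is a single
root. If not, $\delta$ contains a vertex of level $l'$ in some component of
$\RR$-rank $2$, and this vertex lies in $\partial$. Then $\rho(\partial)$
has two elements and $\partial$ is not $\Gs$-stable. So $\delta$ is not
$\Gs$-stable and $D^*_\pi$ is not geometrically rational.

(2) Each $\LQ\cap C$ is a single vertex or a $c^*$-orbit. This follows from
Lemma~\ref{lemTable}(1), except in type $D_4$, where it follows from the
tables of \cite{Tits}. Since $\partial$ is $c^*$-stable and meets every
component, $\partial=\LQ$. This gives the first assertion and (R1), and (R2)
is (K).
\end{proof}

\begin{examples}\label{exAll}
(1) Let $m\ge4$, let $G$ have the two factors $\so^*(4m)$ and
$\so(2m-1,2m+1)$, and let $\delta$ be terminal on both. Apply
Proposition~\ref{propRealize} with $\La$ consisting of
$\alpha_2,\alpha_4,\dots,\alpha_{2m-2}$ in each component. This gives a
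$\QQ$-simple structure of $\QQ$-rank at least $m-1$, and $D^*_\pi$ is
geometrically rational by Theorem~\ref{thmMain}.

Here $D$ itself is not equal-rank. Nor is $D^*_\pi$ of the form
$\overline{D_\sigma}$ with $\sigma$ projectively rational over $\QQ$. For
suppose $\delta=\partial_\LR(S)$ with $S$ stable under $\Gs$. The second
component is entirely white, so $S$ meets it in
$\{\alpha_{2m-1},\alpha_{2m}\}$, and hence meets the first component in the
same set. There one of these two vertices is black, which forces
$\alpha_{2m-2}\in\delta$, a contradiction. The example also shows that
$\QQ$-equivalence cannot be replaced by equality in
Theorem~\ref{thmConverse}.

(2) None of the spaces \eqref{eqFour} can be allowed in
Theorem~\ref{thmMain}(1). Let $\mathfrak h$ be $\ssp_6(\RR)$, $\su(3,3)$,
$\so^*(12)$ or $\mathfrak e_{7(-25)}$. Its restricted root system is $C_3$,
and the subdiagram $A_2$ gives the first, second, third or fourth space of
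\eqref{eqFour} respectively. Let $G$ have two factors $\mathfrak h$, and let
$\delta$ correspond to the last simple $\RR$-root in one and to the first in
the other. Exactly one of the four spaces then occurs as a boundary
component. Proposition~\ref{propRealize} with $\La=\LR$ gives a $\QQ$-simple
structure of $\QQ$-rank $3$ for which $\partial=\delta$ is not $\Gs$-stable.

(3) Condition (K) cannot be dropped from Theorem~\ref{thmSiegel}, whatever
the rank $r$. Let $k$ be a real quadratic field and let $q_0$ be an
anisotropic ternary form over $k$ which is indefinite at both real places.
Let $q$ be the sum of $q_0$ and $r$ hyperbolic planes, and let
$G=R_{k/\QQ}SO(q)$. Both components of $\D$ are white of type $B_{r+1}$, and
$\LQ$ omits only the two vertices $\alpha_{r+1}$. Let $\delta$ consist of
$\alpha_{r+1}$ in one component and $\alpha_r$ in the other. Every Siegel
component is a product of symmetric spaces of groups $SO(j,j+1)$ and so is
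equal-rank. But $\delta$ meets only one of the two conjugate white blocks
$\{\alpha_{r+1}\}$, so (K) fails.
\end{examples}

\begin{thebibliography}{99}

\bibitem{Araki} S.~Araki, \emph{On root systems and an infinitesimal
classification of irreducible symmetric spaces}, J. Math. Osaka City Univ.
\textbf{13} (1962), 1--34.

\bibitem{BailyBorel} W.~Baily and A.~Borel, \emph{Compactification of
arithmetic quotients of bounded symmetric domains}, Ann. of Math.
\textbf{84} (1966), 442--528.

\bibitem{Borel} A.~Borel, \emph{Ensembles fondamentaux pour les groupes
arithm\'etiques}, Colloque sur la th\'eorie des groupes alg\'ebriques
(Bruxelles, 1962), 23--40.

\bibitem{BorelCasselman} A.~Borel and W.~Casselman, \emph{$L^2$-cohomology
of locally symmetric manifolds of finite volume}, Duke Math. J. \textbf{50}
(1983), 625--647.

\bibitem{BorelHarder} A.~Borel and G.~Harder, \emph{Existence of discrete
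cocompact subgroups of reductive groups over local fields}, J. Reine Angew.
Math. \textbf{298} (1978), 53--64.

\bibitem{BorelJi} A.~Borel and L.~Ji, \emph{Compactifications of symmetric
and locally symmetric spaces}, Birkh\"auser, 2006.

\bibitem{BorelTits} A.~Borel and J.~Tits, \emph{Groupes r\'eductifs}, Publ.
Math. IH\'ES \textbf{27} (1965), 55--150.

\bibitem{Casselman} W.~Casselman, \emph{Geometric rationality of Satake
compactifications}, Algebraic groups and Lie groups, Austral. Math. Soc.
Lect. Ser. 9, Cambridge Univ. Press, 1997, 81--103.

\bibitem{Helgason} S.~Helgason, \emph{Differential geometry, Lie groups, and
symmetric spaces}, Academic Press, 1978.

\bibitem{JMSS} L.~Ji, V.~K. Murty, L.~Saper and J.~Scherk, \emph{The
fundamental group of reductive Borel--Serre and Satake compactifications},
arXiv:1106.4810.

\bibitem{PlatonovRapinchuk} V.~Platonov and A.~Rapinchuk, \emph{Algebraic
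groups and number theory}, Academic Press, 1994.

\bibitem{PrasadRapinchuk} G.~Prasad and A.~Rapinchuk, \emph{On the existence
of isotropic forms of semi-simple algebraic groups over number fields with
prescribed local behavior}, Adv. Math. \textbf{207} (2006), 646--660.

\bibitem{Saper} L.~Saper, \emph{Geometric rationality of equal-rank Satake
compactifications}, Math. Res. Lett. \textbf{11} (2004), 653--671;
arXiv:math/0211138.

\bibitem{SaperL} L.~Saper, \emph{$\mathcal L$-modules and micro-support},
arXiv:math/0112251.

\bibitem{SaperLtwo} L.~Saper, \emph{$L^2$-cohomology of locally symmetric
spaces, I}, arXiv:math/0412353.

\bibitem{Satake1} I.~Satake, \emph{On representations and compactifications
of symmetric Riemannian spaces}, Ann. of Math. \textbf{71} (1960), 77--110.

\bibitem{Satake2} I.~Satake, \emph{On compactifications of the quotient
spaces for arithmetically defined discontinuous groups}, Ann. of Math.
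\textbf{72} (1960), 555--580.

\bibitem{Tits} J.~Tits, \emph{Classification of algebraic semisimple
groups}, Proc. Sympos. Pure Math. 9, Amer. Math. Soc., 1966, 33--62.

\bibitem{TitsRep} J.~Tits, \emph{Repr\'esentations lin\'eaires
irr\'eductibles d'un groupe r\'eductif sur un corps quelconque}, J. Reine
Angew. Math. \textbf{247} (1971), 196--220.

\bibitem{Zucker} S.~Zucker, \emph{Satake compactifications}, Comment. Math.
Helv. \textbf{58} (1983), 312--343.

\end{thebibliography}
\end{document}
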